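\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Existence of Exact Subgame-Perfect Equilibrium\\ in Multi-Player Stochastic Reachability Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
In a stochastic reachability game, the players move in turns on a finite graph with random transitions, and each player maximizes the probability of visiting his own target set. Subgame-perfect $\varepsilon$-equilibria are known to exist in such games for $\varepsilon>0$, but the general existence of exact ones was known only for deterministic transitions. We prove that an exact subgame-perfect equilibrium in pure strategies always exists, and that the same holds for arbitrary nonnegative terminal payoffs. More generally, we construct pure strategy profiles that resist all deviations of bounded duration in all subgames: (1)~exactly, on finite graphs with bounded, Borel, prefix-independent payoffs, and (2)~up to any $\varepsilon>0$, on countable graphs with arbitrary bounded Borel payoffs. For lower semicontinuous payoffs, these profiles resist all deviations. In contrast, we give a two-player stochastic parity game that has no subgame-perfect $\varepsilon$-equilibrium for $\varepsilon<1/6$.
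\end{abstract}

\section{Introduction}

\noindent\textbf{The game:} Finitely many players move a token on a set of states. Each state belongs to one player, who selects an action whenever the token is there. The next state is then drawn from a distribution that depends on the state and the action. Everything is observed by everybody, and each player maximizes the expectation of a payoff that depends on the whole infinite play.

Our main interest is in two basic kinds of payoffs on finite graphs. In a \emph{reachability game}, a player receives 1 if the token ever visits his target set, and 0 otherwise. In a \emph{positive recursive game}, some states are absorbing and give each player a nonnegative payoff, and all players receive 0 if no such state is visited. The latter class contains the simple stochastic multiplayer games of \cite{UW11}. In both classes the play may last forever, so the payoffs need not be continuous.\smallskip

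\noindent\textbf{Nash equilibrium:} These games have Nash equilibria in pure strategies \cite{TR97,CMJ04}. The usual construction threatens a deviator with the worst that his opponents can do to him. Carrying out this threat may be against their own interests.\smallskip

\noindent\textbf{Subgame-perfect equilibrium:} A subgame-perfect equilibrium excludes such threats, since it has to be a Nash equilibrium after every history. For continuous payoffs, its existence is classical \cite{FL83,Har85}. For discontinuous payoffs, most of what is known concerns deterministic transitions. In that setting, Ummels \cite{Umm06} proved existence for all Borel win-or-lose objectives. Subgame-perfect $\varepsilon$-equilibria exist for bounded lower semicontinuous payoffs \cite{FKMSSV10}, for bounded upper semicontinuous payoffs \cite{PS11}, and, in randomized strategies, for finite recursive games with payoffs of any sign \cite{KFSV21}. They can fail to exist for general Borel payoffs \cite{FKMSSSV14}. Brihaye et al.\ \cite{BBMR15} introduced \emph{weak} subgame-perfect equilibria, which only have to resist finitely many deviations. These exist in deterministic games with finitely many outcomes \cite{BLPR17}. For recent work on these two concepts, see \cite{AMS26,Bri26}.

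For probabilistic transitions, the closest earlier result is due to Flesch, Kuipers, Schoenmakers and Vrieze \cite{FKSV10}; see also \cite{Umm10} for a general account of the stochastic model. They proved that every positive recursive game has a pure subgame-perfect $\varepsilon$-equilibrium for every $\varepsilon>0$, and an exact one \emph{if all transitions are deterministic}. This leaves the question whether an exact subgame-perfect equilibrium exists in general. As far as we know, it has remained open, even for randomized strategies. One cannot simply let $\varepsilon$ tend to 0, because a limit of $\varepsilon$-equilibria may postpone absorption forever.\smallskip

\noindent\textbf{Our contribution:} We answer this question positively: every positive recursive game and every reachability game has an exact subgame-perfect equilibrium in pure strategies. This follows from our first theorem, which gives an exact weak subgame-perfect equilibrium on finite graphs for all bounded, Borel, prefix-independent payoffs. Our second theorem allows countably many states and arbitrary bounded Borel payoffs, at the unavoidable price of an error $\varepsilon$. Its equilibria are pure as well. We also show that the theorem of \cite{Umm06} does not extend to probabilistic transitions, not even approximately.

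Our method resembles the one by which De Pril, Flesch, Kuipers, Schoenmakers and Vrieze \cite{DFKSV14} constructed secure equilibria. They repeatedly compute the value of each player in a restricted game, and delete the actions that are not optimal for these values. The optimal strategies of one round survive into the next, so the values can only rise. A profile of the limit game is then turned into an equilibrium by adding punishments.

Those punishments may use deleted actions and need not be credible. We eliminate whole plans, and draw all punishments from the surviving ones. Elimination of plans or plays by rising thresholds is known from \cite{FKSV10,FKMSSV10,FP17,BRB23}. The difficulty is to show that something survives. We do this by carrying a profile of value-preserving actions through all rounds. The new ingredients are the two ways of maintaining this profile, and a treatment of punishment levels that are not attained.\smallskip

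\noindent\textbf{Structure of the paper:} Section~\ref{sec:model} gives the definitions. Section~\ref{sec:results} states the theorems, discusses their hypotheses and lists applications. The theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:ccl} contains further observations and open questions.

\section{The Model}\label{sec:model}

We first describe the general model, and then the special case in which we obtain exact equilibria.

\subsection{Games with Countably Many States}

A \emph{game} consists of:
\begin{enumerate}
\item A finite nonempty set $N$ of players and a countable nonempty set $S$ of states.
\item For each $s\in S$, a controlling player $i(s)\in N$ and a countable nonempty set $A(s)$ of actions.
\item For each $s\in S$ and $a\in A(s)$, a probability distribution $q(s,a)$ on $S$. We write $S(s,a)$ for its support.

A \emph{play} is a sequence $p=(s^0,a^0,s^1,a^1,\ldots)$ with $a^n\in A(s^n)$ and $s^{n+1}\in S(s^n,a^n)$ for all $n$. The first state is arbitrary. The prefix $h^n=(s^0,a^0,\ldots,s^n)$ is the \emph{history} at period $n$. Let $\mathcal{H}$ be the set of histories. For $h\in\mathcal{H}$, we write $|h|$ for its period, $s_h$ for its last state, and $i(h)$ for $i(s_h)$. The set of plays carries the topology generated by the cylinder sets.

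\item For each $i\in N$, a bounded Borel payoff function $u_i$ on the set of plays. After rescaling, we assume that $0\leq u_i\leq 1$.
\end{enumerate}
For a bounded function $f$ on $\mathcal{H}$, we use the abbreviation
$$\mathbb{E}_{h,a}f=\sum_{z\in S(s_h,a)}q(s_h,a)(z)\cdot f(h,a,z).$$

\noindent\textbf{Strategies:} A strategy $\sigma_i$ of player $i$ selects an action in $A(s_h)$ at each history $h$ with $i(h)=i$. Thus strategies are pure, unless we say otherwise. For a profile $\sigma=(\sigma_i)_{i\in N}$, let $\sigma(h)$ be the action selected at $h$. In the subgame that starts at $h$, the profile induces a probability measure on the plays extending $h$. We denote the corresponding expectation by $\mathbb{E}_{\sigma,h}$, and we put $u_i(\sigma|h)=\mathbb{E}_{\sigma,h}[u_i]$. We say that $\sigma$ \emph{reaches} a history $g$ from $h$ if $g$ equals or extends $h$ and has positive probability. A profile is \emph{stationary} if $\sigma(h)$ depends only on $s_h$.\smallskip

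\noindent\textbf{Subgame-perfect equilibrium:} Let $\varepsilon\geq 0$. A profile $\sigma$ is a \emph{subgame-perfect $\varepsilon$-equilibrium} if
\begin{equation}\label{eq:spe}
u_i(\tau_i,\sigma_{-i}|h)\leq u_i(\sigma|h)+\varepsilon
\end{equation}
for each history $h$, each player $i$ and each strategy $\tau_i$. A randomized strategy is equivalent to a mixture of pure ones, so (\ref{eq:spe}) then holds for randomized $\tau_i$ too.\smallskip

\noindent\textbf{Weak subgame-perfect equilibrium:} A profile $\sigma$ is a \emph{weak subgame-perfect $\varepsilon$-equilibrium} if (\ref{eq:spe}) holds for each $h$, each $i$ and each $\tau_i$ that agrees with $\sigma_i$ from some period on.

In both definitions, we omit $\varepsilon$ when it is 0.

\subsection{Games on a Finite Graph}

A game is \emph{finite} if $S$ and all sets $A(s)$ are finite. A payoff function $u_i$ is \emph{prefix-independent} if $u_i(s^0,a^0,s^1,a^1,\ldots)=u_i(s^1,a^1,\ldots)$ for every play. With such payoffs, the subgame at $h$ is a copy of the game that starts at $s_h$. Positive recursive games and reachability games are always understood to be finite.

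\section{The Main Results}\label{sec:results}

We begin with exact equilibria.

\begin{theorem}\label{th1}
Every finite game with prefix-independent payoff functions has a pure weak subgame-perfect equilibrium which follows a stationary profile until the first deviation. If the payoff functions are also lower semicontinuous, then this profile is a subgame-perfect equilibrium.
\end{theorem}

\begin{corollary}\label{cor}
Every positive recursive game and every reachability game has a subgame-perfect equilibrium in pure strategies.
\end{corollary}

\begin{proof}
In a positive recursive game the payoffs are prefix-independent. They are lower semicontinuous, because they are locally constant at plays that reach an absorbing state, and minimal at all other plays.

In a reachability game, add to the state the set $R\subseteq N$ of players whose targets have been visited so far. The new game is finite, and $R$ can only grow along a play. Player $i$ receives 1 if eventually $i\in R$, and 0 otherwise. This payoff is prefix-independent and lower semicontinuous. Since $R$ is a function of the history, an equilibrium of the new game gives one of the original game.\qed
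\end{proof}

Finiteness cannot be dropped from Theorem~\ref{th1}, as a standard example shows.

\begin{example}\label{ex:one}
A single player walks through the states $1,2,\ldots$. Stopping at state $n$ pays $1-\tfrac1n$, and walking forever pays 0. A strategy that stops at two different states can be improved at the earlier one. A strategy that stops at no state beyond some $n$ can be improved at a later state. So there is no weak subgame-perfect equilibrium.
\end{example}

Lower semicontinuity cannot be dropped from the second statement either. With terminal payoffs of both signs, exact equilibria can fail to exist \cite{SV03}. The next example shows that even approximate ones can fail to exist for win-or-lose parity objectives. It adapts the example of \cite{FKMSSSV14}, in which each player has three possible payoffs.

\begin{example}\label{ex:parity}
There are two players, three states $x,y,z$, and two absorbing states $\mathit{win}$ and $\mathit{lose}$. At $x$, player 2 moves to $y$ or to $z$. At $y$ and at $z$, player 1 either returns to $x$ or stops. Stopping leads to $\mathit{win}$ with probability $\tfrac23$ at $y$ and with probability $\tfrac13$ at $z$, and to $\mathit{lose}$ otherwise. Player 1 receives 1 if $\{y,\mathit{win}\}$ is visited infinitely often, and player 2 receives 1 if $\{y,\mathit{lose}\}$ is visited finitely often. All other payoffs are 0.

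Suppose that $\sigma$ is a possibly randomized subgame-perfect $\varepsilon$-equilibrium, with $\varepsilon<\tfrac16$. Before absorption, each player can secure $\tfrac13$: player 1 by stopping as soon as he can, and player 2 by always choosing $z$. Hence both continuation payoffs are at least $\tfrac13-\varepsilon>0$. On a play without absorption, one of the players receives 0. By L\'evy's zero-one law, absorption is therefore almost sure in every subgame.

Consequently, at a history $h$ before absorption, both players expect $(1+\beta(h))/3$, where $\beta(h)$ is the probability of stopping at $y$. This common payoff is at least $\tfrac23-\varepsilon$ if $s_h=y$, because player 1 can stop. It is then at least $\tfrac23-2\varepsilon$ if $s_h=x$, because player 2 can move to $y$. So $\beta(h)\geq 1-6\varepsilon$ whenever $s_h=x$.

Now let player 1 never stop. From any history ending at $x$, this does not decrease the probability of a further visit to $y$, which thus stays at least $1-6\varepsilon>0$. By L\'evy's law again, $y$ is visited infinitely often almost surely. Player 1 receives 1 instead of at most $\tfrac23$, a contradiction.
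\end{example}

These examples show that, for general games, one must both allow an error and restrict the deviations. These two concessions suffice.

\begin{theorem}\label{th2}
Every game has a pure weak subgame-perfect $\varepsilon$-equilibrium, for every $\varepsilon>0$. If the payoff functions are lower semicontinuous, then this profile is a subgame-perfect $\varepsilon$-equilibrium.
\end{theorem}

Both proofs raise, by transfinite induction, the payoff that a plan has to offer to the controlling player. They differ in how they show that some plan remains. For Theorem~\ref{th1}, we maintain one stationary profile and change it in one state at a time. For Theorem~\ref{th2}, we maintain plans along which the values of all players almost do not decrease in expectation.

Besides Corollary~\ref{cor}, the theorems cover the following classes, all with probabilistic transitions and any finite number of players.
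\begin{enumerate}
\item In finite games where each player receives the \emph{largest weight} that he sees along the play, a pure subgame-perfect equilibrium exists. Indeed, one can add the running maxima to the state and apply Theorem~\ref{th1}.\smallskip
\item In finite games with \emph{mean-payoff}, \emph{parity} or \emph{Muller} objectives, or with terminal payoffs of any sign, a pure weak subgame-perfect equilibrium exists. Different players may have objectives of different types. Taking a product with deterministic parity automata gives the same for all $\omega$-regular objectives.\smallskip
\item For reachability objectives on \emph{countable graphs}, such as those generated by counters or a stack, Theorem~\ref{th2} gives pure subgame-perfect $\varepsilon$-equilibria.
\end{enumerate}

\section{The Proof of Theorem \ref{th1}}\label{sec:proof1}

\subsection{Preliminaries}

The first two lemmas are standard forms of the one-deviation principle. They hold in every game and will be used again in Section~\ref{sec:proof2}. For a profile $\sigma$, the gain from playing $a$ once at $h$ is
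$$\gamma(h,a)=\mathbb{E}_{h,a}\,u_{i(h)}(\sigma|\cdot)-u_{i(h)}(\sigma|h).$$
Note that $\gamma(h,\sigma(h))=0$.

\begin{lemma}\label{lem:gain}
If $\sum_{n}\max\{\gamma(h^n,a^n),0\}\leq\varepsilon$ along every play, then $\sigma$ is a weak subgame-perfect $\varepsilon$-equilibrium.
\end{lemma}

\begin{proof}
Let $\tau_i$ agree with $\sigma_i$ from period $T\geq|h|$ on, and let $(\tau_i,\sigma_{-i})$ be played from $h$. Given $h^n$, the expectation of $u_i(\sigma|h^{n+1})-u_i(\sigma|h^n)$ is 0 if $a^n=\sigma(h^n)$. Otherwise $i(h^n)=i$, and this expectation is $\gamma(h^n,a^n)$. Summing over $|h|\leq n<T$, we find that the expectation of $u_i(\sigma|h^T)$ is at most $u_i(\sigma|h)+\varepsilon$. This expectation equals $u_i(\tau_i,\sigma_{-i}|h)$.\qed
\end{proof}

\begin{lemma}\label{lem:lsc}
If the payoff functions are lower semicontinuous, then every weak subgame-perfect $\varepsilon$-equilibrium $\sigma$ is a subgame-perfect $\varepsilon$-equilibrium.
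\end{lemma}

\begin{proof}
Let $\ell_i(g)$ be the infimum of $u_i$ over the plays extending $g$. By lower semicontinuity, $\ell_i(h^T)$ increases to $u_i(p)$ along every play $p$. Given any $\tau_i$, let $\tau_i^T$ follow $\tau_i$ before period $T$ and $\sigma_i$ from then on. For $T\geq|h|$,
$$\mathbb{E}_{(\tau_i,\sigma_{-i}),h}[\ell_i(h^T)]\,\leq\, u_i(\tau_i^T,\sigma_{-i}|h)\,\leq\, u_i(\sigma|h)+\varepsilon.$$
Monotone convergence gives (\ref{eq:spe}).\qed
\end{proof}

For the rest of this section, fix a finite game with prefix-independent payoffs. A \emph{plan at $s$} is a strategy profile $\pi$ for the game that starts at $s$. We write $u_i(\pi)$ for $u_i(\pi|s)$. Its \emph{continuation} $\pi_h$ after a history $h$ is a plan at $s_h$, and $u_i(\pi_h)=u_i(\pi|h)$. A stationary profile $c$ gives a plan $c_s$ at every state $s$.

A set $X\subseteq\mathbb{R}$ is an \emph{upper set} if $x\in X$ and $y\geq x$ imply $y\in X$. Any two upper sets are comparable by inclusion. We write $\overline{X}$ for the closure of $X$.

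A \emph{requirement} $U$ assigns an upper set $U(s)$ to each state $s$. A plan $\pi$ is \emph{$U$-viable} if
$$u_{i(h)}(\pi_h)\in U(s_h)\quad\text{for every history $h$ that $\pi$ reaches.}$$
The continuations of a viable plan at the histories that it reaches are viable too. The words ``requirement'' and ``viable'' are borrowed from \cite{BRB23} and \cite{FKSV10}.

For a state $s$ and an action $a\in A(s)$, let $V_U(s,a)$ be the set of all $x\in\mathbb{R}$ for which there are $U$-viable plans $\pi^z$ at the states $z\in S(s,a)$ with
$$\sum_{z\in S(s,a)}q(s,a)(z)\cdot u_{i(s)}(\pi^z)\leq x.$$
Thus $x\in V_U(s,a)$ means that a controlling player who expects $x$ can be deterred from playing $a$ by viable punishments. The set $V_U(s,a)$ is an upper set, and it shrinks when $U$ shrinks. Its infimum plays the role of the value of $a$ in the restricted game of \cite{DFKSV14}. We keep the whole set because, for an exact equilibrium, it matters whether the infimum is attained.

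An action $a\in A(s)$ is \emph{$U$-safe} if $V_U(s,a)\subseteq U(s)$.

\begin{lemma}\label{lem:safe}
Let $\pi$ be a plan and let $k\geq 0$. Suppose that for each history $h$ that $\pi$ reaches, either $\pi_h$ is $U$-viable, or $|h|<k$ and $\pi(h)$ is $U$-safe. Then $\pi$ is $U$-viable.
\end{lemma}

\begin{proof}
We show by backward induction on $|h|\leq k$ that $\pi_h$ is viable at each reached history $h$. For $|h|=k$ this is assumed. Suppose that $a=\pi(h)$ is safe and that all continuations one period later are viable. Then $u_{i(h)}(\pi_h)\in V_U(s_h,a)\subseteq U(s_h)$, so $\pi_h$ is viable.\qed
\end{proof}

Finally, a requirement $U$ is \emph{stable} if $U(s)\subseteq V_U(s,a)$ for all $s\in S$ and $a\in A(s)$. A stationary profile $c$ \emph{supports} $U$ if, for every state $s$, the plan $c_s$ is $U$-viable and the action $c(s)$ is $U$-safe.

\subsection{A Procedure to Derive a Stable Requirement}

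We define a requirement $U^\xi$ and a stationary profile $c^\xi$ by recursion on the ordinal $\xi$. We abbreviate $V_{U^\xi}$ to $V^\xi$.

Let $U^0(s)=\mathbb{R}$ for all $s$, and let $c^0$ be arbitrary.

If $U^\xi$ is stable, the procedure stops. Otherwise, select a state $t$ at which some set $V^\xi(t,b)$ is strictly smaller than $U^\xi(t)$. Choose an action $a\in A(t)$ for which $V^\xi(t,a)$ is smallest. \emph{If $c^\xi(t)$ is such an action, choose $a=c^\xi(t)$.} This is the tie-breaking rule of policy iteration \cite{How60}. Put
$$U^{\xi+1}(t)=V^\xi(t,a)\qquad\text{and}\qquad c^{\xi+1}(t)=a,$$
and change nothing at the other states.

At a limit ordinal $\lambda$, put $U^\lambda(s)=\bigcap_{\xi<\lambda}U^\xi(s)$. Let $c^\lambda$ be a profile that equals $c^\xi$ for unboundedly many $\xi<\lambda$. It exists, because there are only finitely many stationary profiles.

The sets $U^\xi(s)$ decrease with $\xi$, and each successor step strictly decreases the set of the selected state. Hence the procedure stops at some ordinal. We are going to prove that $c^\xi$ supports $U^\xi$ throughout.

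We will obtain plans as limits of viable plans. Their payoffs might lie on the boundary of a set $U^\xi(s)$ that is not closed. The next lemma excludes this for plans that use the action $c^\xi(s)$.

\begin{lemma}\label{lem:boundary}
Let $\pi$ be a plan. Suppose that each history $h$ that $\pi$ reaches satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $u_{i(h)}(\pi_h)\in U^\xi(s_h)$;
\item[(b)] $u_{i(h)}(\pi_h)\in\overline{U^\xi(s_h)}$ and $\pi(h)=c^\xi(s_h)$.
\end{enumerate}
Then $\pi$ is $U^\xi$-viable.
\end{lemma}

\begin{proof}
We prove by induction on $\eta\leq\xi$ that $\pi$ is $U^\eta$-viable. This is immediate for $\eta=0$ and at limit ordinals. Suppose that it holds for some $\eta<\xi$. Let $t$ and $a$ be the state and the action chosen in the step from $\eta$ to $\eta+1$. Take a reached history $h$ with $s_h=t$, and put $x=u_{i(t)}(\pi_h)$. We need $x\in U^{\eta+1}(t)$.

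This is clear if $x\in U^\xi(t)$. Otherwise (b) holds, so $U^\xi(t)=(x,\infty)$ and $\pi(h)=c^\xi(t)$. If $U^{\eta+1}(t)$ is strictly larger than $(x,\infty)$, then it contains $x$, since it is an upper set.

It remains to consider the case $U^{\eta+1}(t)=U^\xi(t)$. Then $t$ is not selected again between $\eta+1$ and $\xi$. By induction on $\zeta$, we get $c^\zeta(t)=a$ for $\eta+1\leq\zeta\leq\xi$; at a limit ordinal, $c^\zeta$ equals an earlier profile from this range. Hence $\pi(h)=a$. The continuations of $\pi$ one period after $h$ are $U^\eta$-viable by the induction hypothesis. Therefore $x\in V^\eta(t,a)=U^{\eta+1}(t)$.\qed
\end{proof}

The tie-breaking rule ensures that a change of action never closes a recurrent class.

\begin{lemma}\label{lem:transient}
Suppose that $c=c^\xi$ supports $U^\xi$, and that the next step chooses a state $t$ and an action $a\neq c(t)$. Then under $c^{\xi+1}$, from every initial state, $t$ is almost surely visited only finitely often.
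\end{lemma}

\begin{proof}
A stationary profile induces a Markov chain on $S$. It suffices to show that, under $c^{\xi+1}$, the probability of returning from $t$ to $t$ is less than 1. Suppose that it is 1. As $c$ and $c^{\xi+1}$ agree outside $t$, the profile $c$ then leads to $t$ almost surely from every $z\in S(t,a)$. In this proof, viability and safety refer to $U^\xi$.

Let $x\in V^\xi(t,c(t))$. By definition, there is a plan $\mu$ at $t$ that starts with $c(t)$, continues with viable plans, and has $u_{i(t)}(\mu)\leq x$. Since $c(t)$ is safe, $\mu$ is viable.

For $s\in S$, let $\pi^s$ be the plan at $s$ that follows $c$ until the first visit to $t$, and then switches to $\mu$. In particular $\pi^t=\mu$. Let $\pi^{s,k}$ make this switch only if the first visit occurs by period $k$, and follow $c$ forever otherwise. Each $\pi^{s,k}$ is viable by Lemma~\ref{lem:safe}. The plans $\pi^{s,k}$ and $\pi^s$ behave differently only if the first visit to $t$ occurs at a finite period greater than $k$. The probability of this event tends to 0. Hence their payoffs converge, and $u_{i(s)}(\pi^s)\in\overline{U^\xi(s)}$ for all $s$.

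Consider a history $h$ reached by $\pi^s$. If $t$ occurs in $h$, then the continuation at $h$ is $\mu$ or one of its reached continuations, so condition (a) of Lemma~\ref{lem:boundary} holds. If not, then the continuation is $\pi^{s_h}$ and the action is $c(s_h)$, so condition (b) holds. Thus every $\pi^s$ is viable.

For $z\in S(t,a)$, the plan $\pi^z$ switches to $\mu$ almost surely. Prefix-independence gives $u_{i(t)}(\pi^z)=u_{i(t)}(\mu)\leq x$, and so $x\in V^\xi(t,a)$. We have shown that $V^\xi(t,c(t))\subseteq V^\xi(t,a)$. But then the procedure would have chosen $c(t)$, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:support}
For every ordinal $\xi$ that the procedure reaches, $c^\xi$ supports $U^\xi$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. For $U^0$, every plan is viable and every action is safe.

Let $\lambda$ be a limit ordinal, and let $s\in S$. For unboundedly many $\xi<\lambda$ we have $c^\lambda=c^\xi$. For these $\xi$, the plan $c^\lambda_s$ is $U^\xi$-viable, and
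$$V^\lambda(s,c^\lambda(s))\,\subseteq\, V^\xi(s,c^\xi(s))\,\subseteq\, U^\xi(s).$$
Intersecting over these $\xi$ shows that $c^\lambda$ supports $U^\lambda$.

Now suppose that $c=c^\xi$ supports $U^\xi$. Let $t$ and $a$ be chosen in the next step, and write $d=c^{\xi+1}$. For every state $s$,
\begin{equation}\label{eq:safe}
V^{\xi+1}(s,d(s))\,\subseteq\, V^\xi(s,d(s))\,\subseteq\, U^{\xi+1}(s)\,\subseteq\, U^\xi(s).
\end{equation}
The middle inclusion holds by definition for $s=t$, and by the safety of $c(s)$ for $s\neq t$. Thus the actions of $d$ are safe for both $U^\xi$ and $U^{\xi+1}$.

Let $d^{s,k}$ be the plan at $s$ that follows $d$ for $k$ periods and $c$ afterwards. It is $U^\xi$-viable by Lemma~\ref{lem:safe}. For $k\geq1$, it starts with $d(s)$, so (\ref{eq:safe}) gives
$$u_{i(s)}(d^{s,k})\in V^\xi(s,d(s))\subseteq U^{\xi+1}(s).$$
These payoffs converge to $u_{i(s)}(d_s)$. This is trivial if $a=c(t)$. Otherwise, $d^{s,k}$ and $d_s$ behave differently only if $t$ is visited at period $k$ or later. By Lemma~\ref{lem:transient}, the probability of this event tends to 0.

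Hence $u_{i(s)}(d_s)\in\overline{U^{\xi+1}(s)}$ for every $s$. So each plan $d_s$ satisfies condition (b) of Lemma~\ref{lem:boundary}, for the ordinal $\xi+1$, at all histories. It is therefore $U^{\xi+1}$-viable.\qed
\end{proof}

\subsection{The Subgame-Perfect Equilibrium}\label{sec:construction}

Let $U$ be the stable requirement at which the procedure stops, and let $c$ be the stationary profile that supports it. By induction on the period, we assign to every history $h$ a $U$-viable plan $\pi^h$ at $s_h$. We define $\sigma(h)$ as the first action of $\pi^h$.

If $h$ consists of a single state $s$, let $\pi^h=c_s$. Suppose that $\pi^h$ is defined, and take $a\in A(s_h)$.
\begin{enumerate}
\item If $a=\sigma(h)$, let $\pi^{(h,a,z)}$ be the continuation of $\pi^h$ after $(s_h,a,z)$, for each $z\in S(s_h,a)$.
\item If $a\neq\sigma(h)$, note that $u_{i(h)}(\pi^h)\in U(s_h)\subseteq V_U(s_h,a)$, by viability and stability. So we can choose viable plans $\pi^{(h,a,z)}$ with
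\begin{equation}\label{eq:punish}
\sum_{z\in S(s_h,a)}q(s_h,a)(z)\cdot u_{i(h)}(\pi^{(h,a,z)})\,\leq\, u_{i(h)}(\pi^h).
\end{equation}
\end{enumerate}
From any history $h$, the profile $\sigma$ executes $\pi^h$ as long as nobody deviates. Hence $u_i(\sigma|h)=u_i(\pi^h)$ for all $i$. By (\ref{eq:punish}), we have $\gamma(h,a)\leq0$ for all $h$ and $a$. Lemma~\ref{lem:gain} shows that $\sigma$ is a weak subgame-perfect equilibrium, and it follows $c$ until the first deviation. Lemma~\ref{lem:lsc} gives the second statement of Theorem~\ref{th1}.

\section{The Proof of Theorem \ref{th2}}\label{sec:proof2}

We now fix an arbitrary game. In this section, a \emph{plan at $h$} is a strategy profile for the subgame at $h$, and a \emph{requirement} is a function $\rho:\mathcal{H}\to[0,1]$. Let $P^\rho_\varepsilon(h)$ be the set of plans $\pi$ at $h$ such that
$$u_{i(g)}(\pi|g)\geq\rho(g)-\varepsilon\quad\text{for every $g$ that $\pi$ reaches from $h$.}$$
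The \emph{value} of player $j$ is
$$v^\rho_j(h)=\sup_{\varepsilon>0}\ \inf\,\{u_j(\pi|h):\pi\in P^\rho_\varepsilon(h)\},$$
where $\inf\emptyset=\infty$. The supremum is a limit as $\varepsilon$ decreases to 0. The value is nondecreasing in $\rho$, and $v^\rho_{i(h)}(h)\geq\rho(h)$.

Suppose that $P_\varepsilon^\rho(h)\neq\emptyset$ for all $\varepsilon>0$. Then, for each $j$ and each $\varepsilon>0$, there is a plan $\pi\in P^\rho_\varepsilon(h)$ with
$$u_j(\pi|h)\leq v_j^\rho(h)+\varepsilon\qquad\text{and}\qquad u_k(\pi|h)\geq v^\rho_k(h)-\varepsilon\ \text{ for all }k\in N.$$
Indeed, for a small enough $\varepsilon'\leq\varepsilon$, all plans in $P^\rho_{\varepsilon'}(h)$ satisfy the second condition, and we can take one that almost minimizes $u_j$. We call $\pi$ an \emph{$\varepsilon$-punishment} of $j$ at $h$.\smallskip

\noindent\textbf{Sustainable functions:} Let $\alpha:\mathcal{H}\to[0,1]^N$. For a stopping time $\theta$, let $\alpha_j^\theta$ equal $\alpha_j(h^\theta)$ if $\theta<\infty$, and $u_j$ if $\theta=\infty$. Define
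$$L_j(\pi|h)=\inf_{\theta\geq|h|}\mathbb{E}_{\pi,h}[\alpha_j^\theta].$$
By stopping at once, by never stopping, or by waiting one period, we obtain
\begin{equation}\label{eq:L}
L_j(\pi|h)\,\leq\,\min\big\{\alpha_j(h),\ u_j(\pi|h),\ \mathbb{E}_{h,\pi(h)}L_j(\pi|\cdot)\big\}.
\end{equation}
We call $\alpha$ \emph{sustainable} if, for all $h$ and $\delta>0$, some plan $\pi$ at $h$ satisfies $L_j(\pi|h)\geq\alpha_j(h)-\delta$ for all $j$. We then say that $\pi$ has \emph{error $\delta$ at $h$}. This notion is related to the Martin functions of \cite{FS22}.

The proof of the next lemma uses a restarting argument, which is familiar from the construction of subgame-optimal strategies \cite{MY15,FHMP21}.

\begin{lemma}\label{lem:restart}
If $\alpha$ is sustainable, then for all $h$ and $\varepsilon>0$ there is a plan at $h$ that has error $\varepsilon$ at every history that it reaches.
\end{lemma}

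\begin{proof}
Choose $\delta_n>0$ with $\sum_n\delta_n\leq\varepsilon/(4|N|)$. Start at $h$ with a plan of error $\delta_{|h|}$. Whenever a history $g$ is reached at which the current plan does not have error $\varepsilon/2$, \emph{restart}: replace it by a plan of error $\delta_{|g|}$ at $g$. Let $\pi^g$ be the plan in force at $g$, after a possible restart. Define $\pi(g)=\pi^g(g)$, and consider play under $\pi$. Put
$$X_j^n=L_j(\pi^{h^n}|h^n)\qquad\text{and}\qquad D_j^{n+1}=X_j^{n+1}-L_j(\pi^{h^n}|h^{n+1}).$$
By construction and by (\ref{eq:L}),
\begin{equation}\label{eq:X}
\alpha_j(h^n)-\tfrac{\varepsilon}{2}\leq X_j^n\leq\alpha_j(h^n)\qquad\text{and}\qquad\mathbb{E}_{\pi,h^n}[X_j^{n+1}-D_j^{n+1}]\geq X_j^n.
\end{equation}
Without a restart, $D^{n+1}_j=0$ for all $j$. At a restart, $D_j^{n+1}\geq-\delta_{n+1}$ for all $j$, and $D_j^{n+1}\geq\tfrac\varepsilon2-\delta_{n+1}$ for at least one $j$. So in that case $\sum_jD_j^{n+1}\geq\tfrac\varepsilon4$. Since $0\leq\sum_jX_j^n\leq|N|$, it follows from (\ref{eq:X}) that the expected number of restarts is at most $4|N|/\varepsilon$.

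Thus, almost surely, there is a history $g$ after which no restart occurs. There are countably many candidates $g$. On the event that no restart follows $g$, the measures induced from $g$ by $\pi$ and by $\pi^g$ coincide. On this event, $X_j^n\leq u_j(\pi^g|h^n)$ for $n\geq|g|$, and the right-hand side converges to $u_j$ almost surely, by L\'evy's martingale convergence theorem. Hence $\limsup_nX_j^n\leq u_j$ almost surely.

By (\ref{eq:X}), the process $X_j^n+\sum_{m\leq n}\delta_m$ is a bounded submartingale. In particular, $X_j^n$ has an almost sure limit $X_j^\infty$. We have shown that $X_j^\theta\leq\alpha_j^\theta$ almost surely, for every stopping time $\theta$. For each reached history $g$ and each $\theta\geq|g|$, optional stopping now gives
$$\mathbb{E}_{\pi,g}[\alpha_j^\theta]\,\geq\, \mathbb{E}_{\pi,g}[X_j^\theta]\,\geq\, L_j(\pi^g|g)-\sum_n\delta_n\,\geq\,\alpha_j(g)-\varepsilon.$$
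So $\pi$ has error $\varepsilon$ at $g$.\qed
\end{proof}

A requirement $\rho$ is \emph{good} if all sets $P^\rho_\varepsilon(h)$, for $\varepsilon>0$, are nonempty and $v^\rho$ is sustainable.

\begin{lemma}\label{lem:good}
Suppose that $\alpha$ is sustainable, that $\alpha\leq v^\rho$, and that $\rho(h)\leq\alpha_{i(h)}(h)$ for all $h$. Then $\rho$ is good.
\end{lemma}

\begin{proof}
Write $v=v^\rho$. Given $h$ and $\varepsilon>0$, take the plan $\pi$ of Lemma~\ref{lem:restart}. The choice $\theta=\infty$ shows that $\pi\in P^\rho_\varepsilon(h)$. So all these sets are nonempty.

Fix a player $j$ and a stopping time $\theta\geq|h|$. Let $\pi'$ follow $\pi$ until $\theta$, and then switch to an $\varepsilon$-punishment of $j$. If $g$ is reached strictly before $\theta$ and $k=i(g)$, then
$$u_k(\pi'|g)\,\geq\,\mathbb{E}_{\pi,g}[v_k^\theta]-\varepsilon\,\geq\,\mathbb{E}_{\pi,g}[\alpha_k^\theta]-\varepsilon\,\geq\,\rho(g)-2\varepsilon.$$
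From $\theta$ on, the requirement is met up to $\varepsilon$. Hence $\pi'\in P^\rho_{2\varepsilon}(h)$, and
$$\mathbb{E}_{\pi,h}[v_j^\theta]\,\geq\, u_j(\pi'|h)-\varepsilon\,\geq\,\inf\,\{u_j(\mu|h):\mu\in P^\rho_{2\varepsilon}(h)\}-\varepsilon.$$
The plan $\pi$ depends neither on $j$ nor on $\theta$, and the right-hand side tends to $v_j(h)$ as $\varepsilon$ tends to 0. Therefore $v$ is sustainable.\qed
\end{proof}

\noindent\textbf{The procedure:} We construct an increasing transfinite sequence of good requirements $\rho^\xi$, with values $v^\xi$. The requirement $\rho^0=0$ is good, by Lemma~\ref{lem:good} with $\alpha=0$.

At a limit ordinal $\lambda$, put $\rho^\lambda=\sup_{\xi<\lambda}\rho^\xi$ and $\alpha=\sup_{\xi<\lambda}v^\xi$. Given $h$ and $\delta>0$, there is a single $\xi<\lambda$ with $v_j^\xi(h)\geq\alpha_j(h)-\delta$ for all $j$, because $N$ is finite. As $\alpha\geq v^\xi$, a plan with error $\delta$ at $h$ for $v^\xi$ has error $2\delta$ at $h$ for $\alpha$. So $\alpha$ is sustainable. By monotonicity $\alpha\leq v^\lambda$, and also $\rho^\lambda(h)\leq\alpha_{i(h)}(h)$ for all $h$. By Lemma~\ref{lem:good}, $\rho^\lambda$ is good.

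For the successor step, suppose that there are a history $h$, controlled by player $i$, and an action $a$ such that
$$r:=\mathbb{E}_{h,a}\,v_i^\xi>\rho^\xi(h).$$
Put $\rho^{\xi+1}(h)=r$, and keep $\rho^\xi$ elsewhere. Let $\alpha$ coincide with $v^\xi$, except that $\alpha_i(h)=\max\{v^\xi_i(h),r\}$. Then $\alpha$ and $\rho^{\xi+1}$ satisfy the two inequalities of Lemma~\ref{lem:good}. It remains to check that $\alpha$ is sustainable.

At histories other than $h$, we can use the same plans as for $v^\xi$. At $h$, consider the plan that plays $a$ and continues with $\varepsilon$-punishments of a player $j$, relative to $\rho^\xi$. It gives player $i$ at least $r-\varepsilon$, so it belongs to $P^{\rho^\xi}_\varepsilon(h)$. It gives player $j$ at most $\mathbb{E}_{h,a}v_j^\xi+\varepsilon$. Letting $\varepsilon$ tend to 0 yields $v_j^\xi(h)\leq\mathbb{E}_{h,a}v_j^\xi$. Consequently,
$$\alpha_j(h)\leq\mathbb{E}_{h,a}\,v_j^\xi\quad\text{for all }j\in N.$$
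Now play $a$ at $h$, and continue at each next history with a plan that has error $\delta$ there for $v^\xi$. Since $\alpha\geq v^\xi$, the resulting plan has error $\delta$ at $h$ for $\alpha$. Thus $\rho^{\xi+1}$ is good.

Each successor step strictly increases the requirement, so the procedure stops. It ends with a good requirement $\rho$ such that
\begin{equation}\label{eq:final}
\mathbb{E}_{h,a}\,v^\rho_{i(h)}\leq\rho(h)\quad\text{for all $h$ and $a$.}
\end{equation}

\noindent\textbf{The equilibrium:} Given $\varepsilon>0$, choose $\delta_n>0$ with $\sum_n\delta_n\leq\varepsilon/2$. At the initial state $s$, the profile $\sigma$ starts with a plan from $P^\rho_{\delta_0}(s)$. If the controlling player deviates from the current plan at period $n$, then $\sigma$ switches at the next history to a $\delta_{n+1}$-punishment of this player.

Suppose that the plan in force at a history $h$ of period $n$ was started at period $m$. Then $u_{i(h)}(\sigma|h)\geq\rho(h)-\delta_m$. Together with (\ref{eq:final}), this gives $\gamma(h,a)\leq\delta_m+\delta_{n+1}$ for $a\neq\sigma(h)$. When we add these bounds over the deviations along a play, each $\delta_m$ occurs at most twice: once when a plan is started, and once when it is abandoned. The sum is therefore at most $\varepsilon$. Lemmas~\ref{lem:gain} and~\ref{lem:lsc} complete the proof of Theorem~\ref{th2}.

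\section{Concluding Remarks}\label{sec:ccl}

\noindent\textbf{All pure equilibria:} The procedure of Section~\ref{sec:proof1} never eliminates an equilibrium. If $\sigma$ is a pure weak subgame-perfect equilibrium and all its continuations are $U^\xi$-viable, then $u_{i(h)}(\sigma|h)\in V^\xi(s_h,a)$ for all $h$ and $a$, because $\gamma(h,a)\leq 0$. By transfinite induction, all its continuations are viable for the final requirement $U$. Conversely, the construction of Section~\ref{sec:construction} can start from any $U$-viable plan. So the $U$-viable plans describe exactly the behavior, in the absence of deviations, of the pure weak subgame-perfect equilibria.\smallskip

\noindent\textbf{Memory:} In Theorem~\ref{th1}, memory is needed only after a deviation. That it can be needed there is well known (cf.\ \cite{BG03}). Let three players move cyclically, each with the option to stop. Stopping pays 2 to the player who stops, 3 to his predecessor and 1 to his successor, while infinite play pays 0. Consider a pure stationary profile. If at most one player stops, then some other player prefers to stop as well. If at least two stop, then one of them prefers to leave it to his successor. We do not know whether finite memory always suffices for exact equilibria.\smallskip

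\noindent\textbf{Algorithmic questions:} Take a positive recursive game with rational data. By Theorem~\ref{th1}, some subgame-perfect equilibrium has the payoff vector of a pure stationary profile. This vector is obtained from a linear system, so it is rational and has polynomial size. Our procedure is transfinite, however, and the complexity of finding such a profile remains open.

\end{document}
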